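\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\IS}{I_{\rm Sch}}
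\newcommand{\hn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1
\vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\title{A Short Proof of Large Deviations for\\ Fractional Diffusion Bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inahama constructed bridges of differential equations driven by fractional
Brownian motion with Hurst parameter $H\in(1/4,1)$ and established their
small-noise large deviations, using quasi-sure analysis and Watanabe's
asymptotic theory. We give short proofs of both results which use neither
theory. The bridge is obtained as a weak limit by conditioning on a shrinking
ball. Its large deviation principle is deduced from the unconditioned one by
shifting the noise just before the terminal time and changing variables in a
finite-dimensional integral. This deduction involves no Malliavin calculus
and needs ellipticity only at the terminal point.
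\end{abstract}

\section{Introduction}

Let $w=(w_t)_{t\in[0,T]}$ be a $d$-dimensional fractional Brownian motion
(FBM) with Hurst parameter $H\in(1/4,1)$. For $\ve\in(0,1]$, let $y^\ve$ solve
\begin{equation}\label{rde}
dy^\ve_t=\ve\sum_{j=1}^d V_j(y^\ve_t)\,dw^j_t+\beta_\ve V_0(y^\ve_t)\,dt,
\qquad y^\ve_0=a\in\R^e,
\end{equation}
a rough differential equation if $H\le 1/2$ and a Young equation otherwise.
Throughout, $V_0,\dots,V_d$ are $C^\infty_{\rm b}$-vector fields on $\R^e$ and
$\beta\colon[0,1]\to\R$ is continuous.

The process $y^\ve$ conditioned on $y^\ve_T=b$ was introduced by Inahama
\cite{ina} under the name of fractional diffusion bridge. That paper has two
main results.
\begin{enumerate}
\item[{\bf (a)}] If $y^\ve_T$ is non-degenerate in the sense of Malliavin, a
bridge can be defined for every $b$ at which the density of $y^\ve_T$ is
positive. These bridges form a regular conditional probability
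\cite[Theorems 4.7 and 7.1]{ina}.
\item[{\bf (b)}] If $V_1,\dots,V_d$ span $\R^e$ on a connected open set
containing $a$ and $b$, the bridges and their driving rough paths satisfy a
large deviation principle (LDP) as $\ve\searrow0$
\cite[Theorems 5.1 and 7.4, Corollaries 5.2 and 7.5]{ina}.
\end{enumerate}
We know of no proof of {\bf (b)} other than the original one. It uses
quasi-continuity of the rough path lift, Gaussian decay of capacities,
translation of Besov rough paths by general Cameron--Martin paths, Malliavin
non-degeneracy uniformly in $\ve$, and asymptotic expansion of Watanabe
distributions.

Our purpose is to prove {\bf (a)} and {\bf (b)} without any of these tools.
The idea for {\bf (b)} is as follows. Suppose that the driving rough path has
norm at most $n$ and that the solution ends near $b$. On a final time interval
whose length is a negative power of $n$, the solution stays near $b$, where the
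equation is elliptic. By adding a smooth path to the noise on that interval,
we can therefore move the endpoint by approximately any prescribed small
vector $z\in\R^e$. We average the Cameron--Martin formula over $z$. The
integral in $z$ absorbs the delta function at $b$, and what remains is an
unconditioned probability, to which Schilder's theorem applies. Both the upper
and the lower bound come from this one formula. Since the shift acts only at
the end, no moment of the Jacobian of the flow is needed.

In Section \ref{sec.pre} we list the textbook facts that we use. In Section
\ref{sec.cond} we define the bridges as weak limits, identify them with those
of \cite{ina} and prove {\bf (a)}. This is the only proof in which Malliavin
calculus occurs. The LDP is stated in Section \ref{sec.ldp}, under a weaker
hypothesis than in {\bf (b)}, and is proved in Section \ref{sec.proof}. The
rough case and the Young case are treated together.

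\medskip
\noindent{\bf Notation}

\noindent
Put $N=\lfloor 1/H\rfloor\in\{1,2,3\}$. All H\"older exponents
$\alpha,\alpha',\gamma$ are taken in $(\frac1{N+1},H)$. The letter $C$ denotes
positive constants which may change from line to line.
\begin{itemize}
\item $B_r$ is the open ball in $\R^e$ with center $0$ and radius $r$, and
$\rho_r=\mathbf 1_{B_r}/|B_r|$ is the uniform probability density on it. We
write $\bV$ for the $e\times d$ matrix with columns $V_1,\dots,V_d$, and
$\|\cdot\|$ for the operator norm of a matrix.

\item $\tilde\cC^\alpha$ is the closure of the Lipschitz paths
$[0,T]\to\R^e$ in the $\alpha$-H\"older norm. Its closed subset of paths from
$a$ to $b$ is $\tilde\cC^\alpha_{a,b}$. The Lipschitz constant of a path $k$
is $\|k\|_\Lip$. Driving paths start at $0$, and $\lambda_t=t$.

\item $S(x)$ is the collection of iterated integrals of orders $1,\dots,N$ of
a path $x$ in $\R^d$. For $X=(X^i_{s,t})_{1\le i\le N,\,0\le s\le t\le T}$, set
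\[
\|X^i\|_{i\alpha}=\sup_{s<t}\frac{|X^i_{s,t}|}{(t-s)^{i\alpha}},\quad
d_\alpha(X,Y)=\sum_{i=1}^N\|X^i-Y^i\|_{i\alpha},\quad
\hn{X}_\alpha=\sum_{i=1}^N\|X^i\|_{i\alpha}^{1/i}.
\]
The geometric rough path space $\Omega_\alpha$ is the $d_\alpha$-closure of
$\{S(x)\mid x\text{ Lipschitz}\}$. It is Polish, and for $N=1$ it is the little
H\"older space. We write $\ve X=(\ve^iX^i)_i$ and $\mathbf 0=S(0)$.

\item For $q>0$ with $\alpha-\frac1q>\frac1{N+1}$, set
\[
\Delta^i_{\alpha,q}(X,Y)=\iint_{0\le s<t\le T}
\frac{|X^i_{s,t}-Y^i_{s,t}|^{q/i}}{(t-s)^{1+\alpha q}}\,ds\,dt,
\qquad \Delta_{\alpha,q}=\sum_{i=1}^N\Delta^i_{\alpha,q}.
\]
The Besov space $\Omega_{\alpha,q}$ is defined like $\Omega_\alpha$, with the
distance $\sum_i(\Delta^i_{\alpha,q})^{i/q}$. In \cite{ina}, $q=12m$ if
$H\le1/2$ and $q=2m$ if $H>1/2$.
\end{itemize}

\section{Preliminaries from rough path theory and Gaussian analysis}
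\label{sec.pre}

Everything in this section is standard, and nothing is taken from \cite{ina}.

\subsection{Review of rough paths}

The following facts hold in every dimension and on every compact time
interval.
\begin{enumerate}
\item[{\bf (R1)}] If $\alpha<\alpha'$, then $\Omega_{\alpha'}$ embeds
continuously in $\Omega_\alpha$ and in $\Omega_{\alpha,q}$, and the sets
$\{X\in\Omega_\alpha\mid\hn{X}_{\alpha'}\le R\}$ are compact. Moreover,
$\hn{X}_{\gamma-1/q}^q\le C\Delta_{\gamma,q}(X,\mathbf 0)$ for
$X\in\Omega_\alpha$. See \cite[Chapter 8 and Corollary A.2]{fv}.

\item[{\bf (R2)}] The pairing $\cP(S(x),k)=S((x,k))$ and the translation
$\cT_kS(x)=S(x+k)$ extend to jointly continuous functions of
$X\in\Omega_\alpha$ and of the Lipschitz path $k$. We have
$\cT_k\cT_{k'}=\cT_{k+k'}$ and
\[
\hn{\cP(X,k)}_\alpha+\hn{\cT_kX}_\alpha\le C(\hn{X}_\alpha+\|k\|_\Lip).
\]
See \cite[Section 9.4]{fv}.

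\item[{\bf (R3)}] An equation $du=U(u)\,dZ$, $u_0=x$, with
$C_{\rm b}^\infty$-coefficients and a geometric $\alpha$-H\"older driver $Z$
has a unique solution. It is the classical solution when $Z$ is the lift of a
Lipschitz path, and it is continuous in $(x,Z)$ for the $\alpha$-H\"older norm.
The derivative $\nabla_xu_t$ exists and is continuous in $(x,Z)$. If
$\hn{Z}_\alpha\le1$, then $|u_t-x|\le C\hn{Z}_\alpha$ with $C$ independent of
$x$. See \cite[Theorems 10.14 and 10.26, Section 11.2]{fv}.
\end{enumerate}

For $\ve\in[0,1]$ and $X\in\Omega_\alpha$, let $\Phi_\ve(X)\in\tilde\cC^\alpha$
be the solution starting at $a$ with coefficients $(V_1,\dots,V_d,V_0)$ and
driver $\cP(X,\beta_\ve\lambda)$. Its endpoint is denoted by
\[
F_\ve(X)=\Phi_\ve(X)_T .
\]
Both $\Phi_\ve(X)$ and $F_\ve(X)$ are continuous in $(\ve,X)$.

\subsection{Review of fractional Brownian motion}

We realize FBM as the coordinate process on the space $\cW$ of continuous
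paths in $\R^d$ starting at $0$. Its law is $\mu$ and its Cameron--Martin space
is $\cH$. Let $w(l)$ be the piecewise linear interpolation of $w$ at the times
$jT/2^l$, and let $\cZ_\alpha$ be the set of $w$ for which $S(w(l))$ converges
in $\Omega_\alpha$. The limit is denoted by $W=\cS(w)$. Outside $\cZ_\alpha$ we
put $\cS(w)=\mathbf 0$. The solution of \eqref{rde} is $y^\ve=\Phi_\ve(\ve W)$.
All LDPs below have speed $\ve^{-2}$.
\begin{enumerate}
\item[{\bf (G1)}] We have $\mu(\cZ_\alpha)=1$. There is $\sigma\in(0,1)$ such
that, for all $p<\infty$, $\hn{W}_\alpha\in L^p$ and
$\|d_\alpha(W,S(w(l)))\|_{L^p}\le C_p\sigma^l$.

\item[{\bf (G2)}] The laws of $\ve W$ satisfy an LDP on $\Omega_\alpha$ with
the good rate function $\IS$, where $\IS(S(h))=\frac12\|h\|_\cH^2$ for
$h\in\cH$ and $\IS=\infty$ elsewhere. Here $S(h)$ is defined by Young
integration.

\item[{\bf (G3)}] For $h\in\cH$ and bounded measurable $G$, we have
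\[
\E[G(w)]=\E\bigl[G(w+h)\exp\bigl(-\langle h,w\rangle-\tfrac12\|h\|_\cH^2\bigr)\bigr].
\]
The Wiener integral $\langle h,w\rangle$ is linear in $h$ and is centered
Gaussian with variance $\|h\|_\cH^2$.
\end{enumerate}
For $H\le1/2$, {\bf (G1)} and {\bf (G2)} are contained in
\cite[Theorems 15.33, 15.42 and 15.55]{fv}. For $H>1/2$, {\bf (G1)} follows
from Fernique's theorem and
$\|w-w(l)\|_\alpha\le C2^{-l(\alpha'-\alpha)}\|w\|_{\alpha'}$, while
{\bf (G2)} is the LDP for a Gaussian measure on a separable Banach space
\cite[Section 4.9]{bog}. {\bf (G3)} is the Cameron--Martin formula.

We shall translate only by smooth paths $k$. For those,
$\|k(l)-k\|_\Lip\to0$, so {\bf (R2)} gives
\begin{equation}\label{shift}
\ve\cS(w+k/\ve)=\cT_k(\ve W),\qquad w\in\cZ_\alpha .
\end{equation}

\begin{lemma}\label{lem.cm}
Let $k\colon\R\to\R^d$ be smooth and compactly supported, with $k_0=0$ and
Fourier transform $\hat k$. Then its restriction to $[0,T]$ lies in $\cH$, and
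\[
\|k\|_\cH^2\le C\int_\R|\hat k(u)|^2|u|^{1+2H}du .
\]
\end{lemma}

\begin{proof}
We may take $d=1$. Given finitely many $c_j\in\R$ and $t_j\in[0,T]$, put
$\phi(u)=\sum_jc_j\{\exp(\sqrt{-1}\,ut_j)-1\}$. Fourier inversion and the
spectral representation of FBM give
\[
\sum_jc_jk_{t_j}=\frac1{2\pi}\int\hat k(u)\phi(u)\,du,\qquad
\E\Bigl[\Bigl|\sum_jc_jw_{t_j}\Bigr|^2\Bigr]
=c_H\int\frac{|\phi(u)|^2}{|u|^{1+2H}}\,du .
\]
By the Cauchy--Schwarz inequality,
$\sum_jc_jw_{t_j}\mapsto\sum_jc_jk_{t_j}$ is a bounded functional for the
$L^2(\mu)$-norm, and its squared norm obeys the stated bound. Boundedness of
this functional means that $k\in\cH$, and its norm is $\|k\|_\cH$.
\end{proof}

The last fact is needed only for Theorem \ref{thm.bridge}. An $\R^e$-valued
functional $Y$ is called non-degenerate if it is smooth in the sense of
Malliavin, written $Y\in\bD_\infty(\R^e)$, and the inverse determinant of its
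Malliavin matrix has all moments.
\begin{enumerate}
\item[{\bf (M)}] If $Y$ is non-degenerate and $G\in\bD_\infty$, the signed
measure $\E[G;\,Y\in\cdot\,]$ has a continuous density
$p_G(b)=\E[G\delta_b(Y)]$. There are $C$ and $m$, independent of $G$, such
that $\sup_b|p_G(b)|\le C\|G\|_{\bD_{2,m}}$. On a finite sum of Wiener chaoses,
this Sobolev norm is equivalent to the $L^2$-norm. See
\cite[Sections V.8--V.9]{iw}.
\end{enumerate}

\section{Conditioning by weak limits}\label{sec.cond}

For $\eta>0$, define a finite measure on $\Omega_\alpha$ by
\begin{equation}\label{def.approx}
\tilde\nu^{\ve,\eta}_{a,b}(A)
=\E\bigl[\mathbf 1_A(\ve W)\,\rho_\eta(y^\ve_T-b)\bigr].
\end{equation}
If it converges weakly as $\eta\searrow0$, we denote the limit by
$\tilde\nu^\ve_{a,b}$ and its total mass by $p^\ve(T,a,b)$. Since $F_\ve$ is
continuous, the limit is carried by $\{F_\ve=b\}$. When $p^\ve(T,a,b)>0$, we set
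\[
\nu^\ve_{a,b}=p^\ve(T,a,b)^{-1}\tilde\nu^\ve_{a,b},\qquad
\Q^\ve_{a,b}=(\Phi_\ve)_*\nu^\ve_{a,b}.
\]
Thus the bridge measure $\Q^\ve_{a,b}$ sits on $\tilde\cC^\alpha_{a,b}$ and is
the weak limit of the laws of $y^\ve$ given $|y^\ve_T-b|<\eta$. Limits for
different $\alpha$ correspond to each other under the embeddings in
{\bf (R1)}. We use the same symbols for their images on Besov spaces.

\begin{theorem}\label{thm.bridge}
Fix $\ve\in(0,1]$ and assume that $y^\ve_T$ is non-degenerate.
\begin{enumerate}
\item[{\rm (1)}] The limit $\tilde\nu^\ve_{a,b}$ exists for every $b\in\R^e$.
If $g\in C_{\rm b}(\Omega_\alpha)$ and $g(\ve W)\in\bD_\infty$, then
$\int g\,d\tilde\nu^\ve_{a,b}=\E[g(\ve W)\delta_b(y^\ve_T)]$. In particular,
$p^\ve(T,a,\cdot)$ is the continuous density of $y^\ve_T$.
\item[{\rm (2)}] There is a unique finite measure $\tilde\mu^\ve_{a,b}$ on
$\cW$ such that $\int G\,d\tilde\mu^\ve_{a,b}=\E[G\delta_b(y^\ve_T)]$ for all
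$C_{\rm b}^\infty$-cylinder functions $G$. It is carried by $\cZ_\alpha$, and
$\tilde\nu^\ve_{a,b}=(\ve\cS)_*\tilde\mu^\ve_{a,b}$.
\item[{\rm (3)}] The family $\{\Q^\ve_{a,b}\}_b$, extended in any measurable
way to $\{b\mid p^\ve(T,a,b)=0\}$, is a regular conditional distribution of
$y^\ve$ given $y^\ve_T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Absorbing $\ve$ and $\beta_\ve$ into the vector fields, we may take $\ve=1$ and
drop it from the notation. Choose $\gamma$ and $q\in12\N$ with
$\gamma-1/q>\alpha$, and write $\Delta=\Delta_{\gamma,q}$. By Fatou's lemma,
$\Delta$ is lower semicontinuous on $\Omega_\alpha\times\Omega_\alpha$. By
{\bf (R1)}, the sets $\{\Delta(\cdot,\mathbf 0)\le R\}$ are compact.

Each $q/i$ is an even integer. Hence $\Delta(W,\mathbf 0)$ and
$\Delta(W,S(w(l)))$ are $L^2$-limits of polynomials in $w$ of degree at most
$q$, so they lie in the sum of the chaoses of order at most $q$. By
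{\bf (G1)} with an exponent larger than $\gamma$, the $L^2$-norm of the second
is at most $C\sigma^l$. Now $\E[G\rho_\eta(y_T-b)]$ is the average of $p_G$
over $b+B_\eta$. Writing $x_t=X^1_{0,t}$, we therefore obtain from {\bf (M)}
that
\begin{equation}\label{moment}
\int\Delta(X,\mathbf 0)\,\tilde\nu^\eta_{a,b}(dX)\le C,\qquad
\int\Delta(X,S(x(l)))\,\tilde\nu^\eta_{a,b}(dX)\le C\sigma^l
\end{equation}
uniformly in $\eta$. The total masses are bounded for the same reason. Thus
$\{\tilde\nu^\eta_{a,b}\}_\eta$ is weakly relatively compact.

Let $\nu$ be a limit point as $\eta\searrow0$. By lower semicontinuity, $\nu$
also satisfies \eqref{moment}. So for $\nu$-almost every $X$ we have
$\Delta(X,\mathbf 0)<\infty$ and $\Delta(X,S(x(l)))\to0$. For such $X$,
$\Delta(S(x(l)),\mathbf 0)$ is bounded in $l$, so $\{S(x(l))\}_l$ is relatively
compact in $\Omega_\alpha$. Each of its limit points $Y$ satisfies
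$\Delta(X,Y)=0$. Hence
\[
x\in\cZ_\alpha\quad\text{and}\quad X=\cS(x),\qquad\nu\text{-a.e.}
\]
Let $\tilde\mu_{a,b}$ be the image of $\nu$ under $X\mapsto x$. For a
$C_{\rm b}^\infty$-cylinder function $G$, continuity of $p_G$ gives
$\int G\,d\tilde\mu_{a,b}=p_G(b)$. This determines $\tilde\mu_{a,b}$, and
therefore also $\nu=\cS_*\tilde\mu_{a,b}$. The limit point is thus unique,
which proves the convergence and (2). The formula in (1) follows from
continuity of $p_{g(W)}$.

Finally, for cylinder functions $G$ as above and Borel sets $D\subset\R^e$,
\[
\E[G;\,y_T\in D]=\int_D\Bigl(\int G\,d\tilde\mu_{a,b}\Bigr)db .
\]
The monotone class theorem extends this identity, together with the
measurability in $b$ of the inner integral, to all bounded Borel $G$. Taking
$G=\mathbf 1_A\circ\Phi\circ\cS$ for Borel $A\subset\tilde\cC^\alpha$ gives (3).
\end{proof}

\begin{remark}\label{rem.same}
In \cite{ina}, one starts from Sugita's measure \cite{su} for
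$\delta_b(y^\ve_T)$, normalizes it, and takes its images under $\ve\cS$ and
then $\Phi_\ve$. By its definition, Sugita's measure satisfies the identity in
(2). Hence our $p^\ve$, $\nu^\ve_{a,b}$ and $\Q^\ve_{a,b}$ agree with those of
\cite{ina} for \emph{every} $b$ at which they are defined. The same holds on
Besov spaces, because $\tilde\mu^\ve_{a,b}$ is carried by $\cZ_{\alpha'}$ for
all $\alpha'$. Measures on level sets of non-degenerate functionals go back to
\cite{am,su}. The use of polynomial Besov functionals is borrowed from
\cite{in1,ina}. The quasi-continuity of $\cS$ proved in \cite{ina} is neither
used nor reproved here.
\end{remark}

\section{Large deviations for the bridges}\label{sec.ldp}

For $h\in\cH$, let $\Psi(h)=\Phi_0(S(h))$. This is the solution of the Young
equation $d\psi=\bV(\psi)\,dh+\beta_0V_0(\psi)\,dt$, $\psi_0=a$. We fix $a,b$
and assume the following.
\begin{enumerate}
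\item[{\bf (A)}] The vectors $V_1(b),\dots,V_d(b)$ span $\R^e$, and
$\Psi(h)_T=b$ for some $h\in\cH$.
\end{enumerate}
Let $\tilde I$ be equal to $\IS$ on the closed set $\{F_0=b\}$ and to $\infty$
outside it. It is a good rate function. By {\bf (A)},
\[
\ell:=\min\tilde I=\min\{\tfrac12\|h\|_\cH^2\mid h\in\cH,\ \Psi(h)_T=b\}
\]
is finite. Put $I=\tilde I-\ell$.

\begin{theorem}\label{thm.ldp}
Let $H\in(1/4,1)$ and assume {\bf (A)}. Then the limit $\tilde\nu^\ve_{a,b}$
exists for every $\ve\in(0,1]$, and the following statements hold.
\begin{enumerate}
\item[{\rm (1)}] $\lim_{\ve\searrow0}\ve^2\log p^\ve(T,a,b)=-\ell$. In
particular, $\nu^\ve_{a,b}$ is defined for all small $\ve$.
\item[{\rm (2)}] For $\frac1{N+1}<\alpha<H$, the family $\{\nu^\ve_{a,b}\}$ is
exponentially tight on $\Omega_\alpha$ as $\ve\searrow0$ and satisfies an LDP
there with good rate function $I$.
\item[{\rm (3)}] The same is true on $\Omega_{\alpha,q}$ whenever
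$\frac1{N+1}<\alpha-\frac1q<\alpha<H$.
\end{enumerate}
\end{theorem}

\begin{proof}
In Section \ref{sec.proof} we show that the measures $\tilde\nu^\ve_{a,b}$
exist, are exponentially tight, and satisfy
\begin{align}
\varliminf_{\ve\searrow0}\ve^2\log\tilde\nu^\ve_{a,b}(O)&\ge-\inf_O\tilde I
&&\text{for open }O\subset\Omega_\alpha,\label{lower}\\
\varlimsup_{\ve\searrow0}\ve^2\log\tilde\nu^\ve_{a,b}(D)&\le-\inf_D\tilde I
&&\text{for closed }D\subset\Omega_\alpha.\label{upper}
\end{align}
The choice $O=D=\Omega_\alpha$ gives (1), and division by $p^\ve(T,a,b)$ then
gives (2). For (3), use (2) with $\alpha'>\alpha$ and the continuous injection
$\Omega_{\alpha'}\hookrightarrow\Omega_{\alpha,q}$. It preserves exponential
tightness and, by the contraction principle \cite[Theorem 4.2.1]{dz}, the LDP.
\end{proof}

\begin{corollary}\label{cor.ldp}
Under {\bf (A)}, the family $\{\Q^\ve_{a,b}\}$ satisfies an LDP on
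$\tilde\cC^\alpha_{a,b}$ as $\ve\searrow0$ with the good rate function
\[
J(\psi)=\inf\{\tfrac12\|h\|_\cH^2\mid h\in\cH,\ \Psi(h)=\psi\}-\ell,
\qquad\inf\emptyset=\infty .
\]
\end{corollary}

\begin{proof}
Under $\nu^\ve_{a,b}$, the variables $(\ve,X)$ and $(0,X)$ in
$[0,1]\times\Omega_\alpha$ are at distance $\ve$, so they satisfy the same LDP
\cite[Theorem 4.2.13]{dz}. Apply the contraction principle to the continuous
map $(\ve,X)\mapsto\Phi_\ve(X)$. The resulting LDP restricts to the closed set
$\tilde\cC^\alpha_{a,b}$, which has full measure \cite[Lemma 4.1.5]{dz}.
\end{proof}

\begin{remark}
Suppose, as in \cite{ina}, that $\bV$ has rank $e$ on a connected open set
containing $a$ and $b$. Join $a$ to $b$ by a smooth path $\varphi$ in this set
and define $h$ by $h_0=0$ and
$h'=\{\bV^\top(\bV\bV^\top)^{-1}\}(\varphi)\,(\varphi'-\beta_0V_0(\varphi))$.
Then $h\in\cH$ by Lemma \ref{lem.cm} and $\Psi(h)=\varphi$, so {\bf (A)} holds.
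In view of Remark \ref{rem.same}, Theorem \ref{thm.ldp} and Corollary
\ref{cor.ldp} therefore contain
\cite[Theorems 5.1 and 7.4, Corollaries 5.2 and 7.5]{ina}. (In Theorem 7.4
there, the measures are to be read as the laws of $\ve w$, as in the rough
case.) We do not need ellipticity away from $b$, differentiability of $\beta$,
or the extra restriction on the Besov parameters made in \cite{ina}.
\end{remark}

\begin{remark}
Large deviations for Markovian bridges were studied in \cite{hsu,bai,in1,in3}.
Asymptotics of the type in Theorem \ref{thm.ldp} (1) were obtained by Malliavin
calculus in \cite{boz,got}. The devices that we combine below also have a
history. Averaging over a finite-dimensional family of shifts belongs to the
stratification and superstructure methods of Davydov, Lifshits and Smorodina
\cite{dls}. Local inversion along finitely many Cameron--Martin directions was
used by Bismut \cite{bis} and, for positivity of densities, in \cite{bl,aks}.
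Working on a short final time interval is a known way to study densities of
It\^o equations under local ellipticity; see \cite{fp,dm}. Our contribution is
to choose that interval according to the rough path norm, so that the inversion
is uniform and yields both bounds of the LDP.
\end{remark}

\section{Proof of Theorem \ref{thm.ldp}}\label{sec.proof}

We assume {\bf (A)}, fix $\alpha$, and omit the subscripts $a,b$ from the
measures. Theorem \ref{thm.bridge} is not used in this section.

\subsection{Moving the endpoint}

Ellipticity enters only through the following deterministic lemma.

\begin{lemma}\label{lem.key}
There exist $r_0>0$, $L\ge1/r_0$ and linear maps $K_n$ $(n\in\N)$ from $\R^e$
to smooth paths in $\cH$ with the following properties, where
$L_n=Ln^{1/\alpha}$.
\begin{enumerate}
\item[{\rm (1)}] $\|K_nz\|_\cH\le L_n|z|$ and $\|K_nz\|_\Lip\le L_n|z|$.
\item[{\rm (2)}] If $\ve\in[0,1]$, $\hn{X}_\alpha\le n$ and
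$|F_\ve(X)-b|\le r_0$, then $f(z)=F_\ve(\cT_{K_nz}X)$ is of class $C^1$ on
$B_{2r_0}$ and satisfies $\|\nabla f-\Id\|\le1/2$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a $d\times e$ matrix $Q$ with $\bV(b)Q=\Id$. Choose also a smooth,
compactly supported $\kappa\colon\R\to\R$ with $\kappa=0$ on $(-\infty,0]$ and
$\kappa(1)=1$. For $x\in\R^e$, $z\in B_1$ and a geometric $\alpha$-H\"older
rough path $Z$ over $\R^{d+1}$ on $[0,1]$, let $\Theta(x,Z,z)=u_1$, where
\[
du_s=(\bV,V_0)(u_s)\,dZ_s+\bV(u_s)Qz\,d\kappa(s),\qquad u_0=x .
\]
If we adjoin the equation $dz=0$ and cut off the coefficient for large $z$,
this is an equation as in {\bf (R3)}, with driver $\cP(Z,\kappa)$ and initial
value $(x,z)$. Hence $\nabla_z\Theta$ exists and is jointly continuous. For
$Z=\mathbf 0$ it is an ordinary differential equation, and
$\Theta(b,\mathbf 0,z)=b+z+O(|z|^2)$. So there is $r_0\in(0,1/2)$ such that
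\begin{equation}\label{near}
\|\nabla_z\Theta(x,Z,z)-\Id\|\le\tfrac12
\quad\text{if}\quad|x-b|\le2r_0,\ \ \hn{Z}_\alpha\le r_0,\ \ |z|<2r_0 .
\end{equation}

Let $0<c\le T\wedge1$ be a constant to be fixed below. Put
$\delta=cn^{-1/\alpha}$ and
\[
(K_nz)_t=\kappa\Bigl(\frac{t-T+\delta}{\delta}\Bigr)Qz .
\]
Then $\|K_nz\|_\Lip\le C\delta^{-1}|z|$. Lemma \ref{lem.cm} and scaling give
$\|K_nz\|_\cH\le C\delta^{-H}|z|\le C\delta^{-1}|z|$. So (1) holds for $L$
large enough, once $c$ is fixed.

Let $\ve$ and $X$ be as in (2), and write $y=\Phi_\ve(X)$. Let $Z$ be the
restriction of $\cP(X,\beta_\ve\lambda)$ to $[T-\delta,T]$, reparametrized
affinely by $[0,1]$. Since $K_nz$ vanishes on $[0,T-\delta]$,
\begin{equation}\label{last}
f(z)=\Theta(y_{T-\delta},Z,z),\qquad z\in B_1 .
\end{equation}
Indeed, this is clear when $X$ is the lift of a Lipschitz path, and both sides
are continuous in $X$. By {\bf (R2)},
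$\hn{Z}_\alpha\le C\delta^\alpha n=Cc^\alpha$, with $C$ independent of $c$,
$n$, $\ve$ and $X$. For small $c$, {\bf (R3)} then gives
$|y_T-y_{T-\delta}|\le Cc^\alpha$. Fix $c$ so that both bounds are at most
$r_0$. Then $|y_{T-\delta}-b|\le2r_0$, and (2) follows from \eqref{near} and
\eqref{last}.
\end{proof}

Suppose that $f\colon B_r\to\R^e$ is $C^1$ and $\|\nabla f-\Id\|\le1/2$. Then
$z\mapsto z-f(z)$ is $\frac12$-Lipschitz. By the contraction mapping principle,
$f$ is a diffeomorphism onto an open set containing $f(0)+B_{r/2}$. Also
$2^{-e}\le|\det\nabla f|\le2^e$. A change of variables gives
\begin{align}
\int_{B_r}\rho_\eta(f(z)-b)\,dz&\le2^e&&\text{for all }\eta>0,\label{cv.up}\\
\int_{B_r}\rho_\eta(f(z)-b)\,dz&\ge2^{-e}&&\text{if }|f(0)-b|+\eta\le r/2.
\label{cv.low}
\end{align}

\subsection{Averaging the Cameron--Martin formula}

Define a centered Gaussian vector $\xi_n$ in $\R^e$ by
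$z\cdot\xi_n=\langle K_nz,w\rangle$. Its covariance is at most $L_n^2\Id$. For
given $n$ and $\ve$, write
\[
X_z=\cT_{K_nz}(\ve W),\qquad f(z)=F_\ve(X_z),\qquad
M(z)=\exp\Bigl(-\frac{z\cdot\xi_n}{\ve}-\frac{\|K_nz\|_\cH^2}{2\ve^2}\Bigr).
\]
Apply {\bf (G3)} with $h=K_nz/\ve$ to \eqref{def.approx}, use \eqref{shift},
and integrate in $z$ against a probability density $\chi$. For every bounded
Borel function $g$ on $\Omega_\alpha$, we get
\begin{equation}\label{average}
\int g\,d\tilde\nu^{\ve,\eta}
=\E\Bigl[\int\chi(z)\,M(z)\,g(X_z)\,\rho_\eta(f(z)-b)\,dz\Bigr].
\end{equation}
We shall also use the following observation, valid for each fixed $w$.
\begin{enumerate}
\item[$(*)$] If $\hn{X_{z_0}}_\alpha\le n$ and $|f(z_0)-b|\le r_0$ for some
$z_0\in B_{r_0}$, then $f$ is $C^1$ with $\|\nabla f-\Id\|\le1/2$ on all of
$B_{r_0}$.
\end{enumerate}
This is Lemma \ref{lem.key} (2) applied to $X_{z_0}$, since
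$X_z=\cT_{K_n(z-z_0)}X_{z_0}$.

For $A\subset\Omega_\alpha$ and $s>0$, let $A^{[s]}$ be the closure of
$\{\cT_kX\mid X\in A,\ \|k\|_\Lip\le s\}$.

\begin{proposition}\label{prop.dom}
For each $\theta\in(0,1)$ there is a constant $C_\theta$ such that
\[
\tilde\nu^{\ve,\eta}(A)\le C_\theta\,\ve^{-e}\,\mu(\ve W\in A^{[\ve]})^\theta
\]
for all Borel sets $A\subset\Omega_\alpha$, all $\ve\in(0,1]$ and all
$\eta\in(0,r_0]$.
\end{proposition}

\begin{proof}
Let $A_n=A\cap\{n-1\le\hn{X}_\alpha<n\}$. We use \eqref{average} with
$g=\mathbf 1_{A_n}$ and $\chi=\rho_r$, where $r=\ve/L_n\le r_0$. On $B_r$ we
have $\|K_nz\|_\Lip\le\ve$ and $M(z)\le\exp(|\xi_n|/L_n)$.

Suppose that, for a given $w$, the integrand is non-zero at some $z\in B_r$.
Then $\ve W=\cT_{-K_nz}X_z\in A^{[\ve]}$. By {\bf (R2)}, $w$ belongs to the
event $E_n=\{C(\hn{W}_\alpha+1)\ge n-1\}$. Moreover, \eqref{cv.up} applies by
$(*)$. Consequently,
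\begin{align*}
\tilde\nu^{\ve,\eta}(A_n)
&\le\frac{2^e}{|B_r|}\,
\E\bigl[\exp(|\xi_n|/L_n)\,\mathbf 1_{\{\ve W\in A^{[\ve]}\}}\mathbf 1_{E_n}\bigr]\\
&\le C_\theta\,\ve^{-e}\,\mu(\ve W\in A^{[\ve]})^\theta\,
n^{e/\alpha}\mu(E_n)^{(1-\theta)/2}.
\end{align*}
The second line uses H\"older's inequality and the fact that $\xi_n/L_n$ has
covariance at most $\Id$. By {\bf (G1)}, $\mu(E_n)$ decays faster than any
power of $n$. Summation over $n$ finishes the proof.
\end{proof}

\subsection{Existence and exponential tightness}

Take $\alpha'>\alpha$ and consider the compact sets
$\cK_R=\{X\in\Omega_\alpha\mid\hn{X}_{\alpha'}\le R\}$. Proposition
\ref{prop.dom} and {\bf (R2)}, both used with $\alpha'$ in place of $\alpha$,
show that for all small $\eta$
\begin{equation}\label{tight}
\tilde\nu^{\ve,\eta}(\Omega_\alpha)\le C\ve^{-e},\qquad
\tilde\nu^{\ve,\eta}(\cK_R^c)\le
C\ve^{-e}\mu\bigl(\hn{\ve W}_{\alpha'}\ge R/C-1\bigr)^{1/2}.
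\end{equation}
So for fixed $\ve$ these measures are weakly relatively compact. To show that
they converge, it suffices to show that $\int g\,d\tilde\nu^{\ve,\eta}$
converges whenever $g\in C_{\rm b}(\Omega_\alpha)$ vanishes outside
$\{\hn{X}_\alpha\le n\}$ for some $n$.

In \eqref{average}, take $\chi$ continuous with compact support in $B_{r_0}$,
and fix $w$. Either the inner integral vanishes for all $\eta\le r_0$, or $(*)$
applies. In the latter case, the inner integral is the average over $b+B_\eta$
of
\[
\Bigl(\frac{\chi\,M\,g(X_\cdot)}{|\det\nabla f|}\Bigr)\circ(f|_{B_{r_0}})^{-1},
\]
extended by zero outside $f(B_{r_0})$. This function is continuous on $\R^e$
and bounded by $2^e\|\chi\|_\infty\|g\|_\infty\exp(r_0|\xi_n|/\ve)$. By
dominated convergence, \eqref{average} has a limit as $\eta\searrow0$. Thus
$\tilde\nu^\ve$ exists.

Since $\cK_R^c$ is open, \eqref{tight} passes to $\tilde\nu^\ve$. By
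{\bf (G2)} on $\Omega_{\alpha'}$,
\[
\varlimsup_{\ve\searrow0}\ve^2\log\tilde\nu^\ve(\cK_R^c)
\le-\tfrac12\inf\{\IS(X)\mid\hn{X}_{\alpha'}\ge R/C-1\}.
\]
The level sets of $\IS$ are bounded in $\Omega_{\alpha'}$, so the right side
tends to $-\infty$ as $R\to\infty$. This is the exponential tightness.

\subsection{The lower bound}

Let $O$ be open and let $Y\in O$ satisfy $\tilde I(Y)<\infty$. Then $F_0(Y)=b$
and $\tilde I(Y)=\IS(Y)$. Fix a closed neighborhood $D\subset O$ of $Y$, an
integer $n>\hn{Y}_\alpha$, and $R>0$ with $R^2/(2L_n^2)>\IS(Y)$.

By continuity, for every sufficiently small $r\in(0,r_0]$ there are an open
neighborhood $U$ of $Y$ and $\ve_0>0$ such that
\[
\hn{X}_\alpha\le n,\qquad|F_\ve(X)-b|\le r/4,\qquad\cT_{K_nz}X\in D
\]
for all $X\in U$, $\ve\le\ve_0$ and $z\in B_r$. Use \eqref{average} with
$g=\mathbf 1_D$, $\chi=\rho_r$, $\ve\le\ve_0$ and $\eta\le r/4$, and restrict
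the expectation to the event $\{\ve W\in U,\ \ve|\xi_n|\le R\}$. On this event,
Lemma \ref{lem.key} (2) and \eqref{cv.low} apply. Hence
\[
\tilde\nu^{\ve,\eta}(D)\ge\frac{2^{-e}}{|B_r|}
\exp\Bigl(-\frac{2rR+r^2L_n^2}{2\ve^2}\Bigr)
\bigl\{\mu(\ve W\in U)-\mu(\ve|\xi_n|>R)\bigr\}.
\]
As $D$ is closed, the same bound holds for $\tilde\nu^\ve(D)$. By {\bf (G2)}
and the Gaussian tail of $\xi_n$,
\[
\varliminf_{\ve\searrow0}\ve^2\log\mu(\ve W\in U)\ge-\IS(Y)
>-\frac{R^2}{2L_n^2}\ge\varlimsup_{\ve\searrow0}\ve^2\log\mu(\ve|\xi_n|>R).
\]
So the subtracted term is negligible, and
\[
\varliminf_{\ve\searrow0}\ve^2\log\tilde\nu^\ve(O)
\ge-\tilde I(Y)-rR-\tfrac12r^2L_n^2 .
\]
Neither $n$ nor $R$ depends on $r$. Letting $r\searrow0$ and optimizing over
$Y$, we obtain \eqref{lower}.

\subsection{The upper bound}

Let $D$ be closed and non-empty. For $s\in(0,1]$, set
\[
O_s=\bigl\{X\bigm|d_\alpha(X,D)<s\ \text{ and }\ |F_\tau(X)-b|<s
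\text{ for some }\tau\in[0,s]\bigr\},\qquad\Gamma_s=O_s^{[s]}.
\]
The set $O_s$ is open, and it contains $D\cap\{F_\ve=b\}$ when $\ve\le s$.
Since $\tilde\nu^\ve$ is carried by $\{F_\ve=b\}$, Proposition \ref{prop.dom}
gives
\[
\tilde\nu^\ve(D)\le\tilde\nu^\ve(O_s)
\le\varliminf_{\eta\searrow0}\tilde\nu^{\ve,\eta}(O_s)
\le C_\theta\,\ve^{-e}\mu(\ve W\in\Gamma_s)^\theta,\qquad\ve\le s .
\]
Applying {\bf (G2)} to the closed set $\Gamma_s$ and letting
$\theta\nearrow1$, we get
\begin{equation}\label{gamma}
\varlimsup_{\ve\searrow0}\ve^2\log\tilde\nu^\ve(D)\le-\inf_{\Gamma_s}\IS .
\end{equation}

Suppose that $Y\in\bigcap_s\Gamma_s$. Then $\cT_{k_j}X_j\to Y$ for some
$X_j\in O_{1/j}$ and $k_j$ with $\|k_j\|_\Lip\le1/j$. By {\bf (R2)},
$X_j=\cT_{-k_j}\cT_{k_j}X_j\to Y$. Hence $Y\in D$ and, by joint continuity of
$(\tau,X)\mapsto F_\tau(X)$, also $F_0(Y)=b$. The closed sets $\Gamma_s$
decrease as $s\searrow0$ and $\IS$ has compact level sets. Therefore
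\[
\lim_{s\searrow0}\inf_{\Gamma_s}\IS=\inf_{\bigcap_s\Gamma_s}\IS
\ge\inf_{D\cap\{F_0=b\}}\IS=\inf_D\tilde I .
\]
Together with \eqref{gamma}, this proves \eqref{upper} and completes the proof
of Theorem \ref{thm.ldp}. \qed

\begin{thebibliography}{00}

\bibitem{aks}
Aida, S.; Kusuoka, S.; Stroock, D.;
On the support of Wiener functionals.
Pitman Res. Notes Math. Ser. 284 (1993), 3--34.

\bibitem{am}
Airault, H.; Malliavin, P.;
Int\'egration g\'eom\'etrique sur l'espace de Wiener.
Bull. Sci. Math. 112 (1988), 3--52.

\bibitem{bai}
Bailleul, I.;
Large deviation principle for bridges of sub-Riemannian diffusion processes.
S\'eminaire de Probabilit\'es XLVIII, Lecture Notes in Math. 2168 (2016),
189--198.

\bibitem{boz}
Baudoin, F.; Ouyang, C.; Zhang, X.;
Varadhan estimates for rough differential equations driven by fractional
Brownian motions.
Stochastic Process. Appl. 125 (2015), 634--652.

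\bibitem{bl}
Ben Arous, G.; L\'eandre, R.;
D\'ecroissance exponentielle du noyau de la chaleur sur la diagonale (II).
Probab. Theory Related Fields 90 (1991), 377--402.

\bibitem{bis}
Bismut, J.-M.;
{\it Large deviations and the Malliavin calculus.}
Birkh\"auser, 1984.

\bibitem{bog}
Bogachev, V. I.;
{\it Gaussian measures.}
American Mathematical Society, 1998.

\bibitem{dls}
Davydov, Yu. A.; Lifshits, M. A.; Smorodina, N. V.;
{\it Local properties of distributions of stochastic functionals.}
American Mathematical Society, 1998.

\bibitem{dm}
De Marco, S.;
Smoothness and asymptotic estimates of densities for SDEs with locally smooth
coefficients and applications to square root-type diffusions.
Ann. Appl. Probab. 21 (2011), 1282--1321.

\bibitem{dz}
Dembo, A.; Zeitouni, O.;
{\it Large deviations techniques and applications.}
Second edition. Springer, 1998.

\bibitem{fp}
Fournier, N.; Printems, J.;
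Absolute continuity for some one-dimensional processes.
Bernoulli 16 (2010), 343--360.

\bibitem{fv}
Friz, P.; Victoir, N.;
{\it Multidimensional stochastic processes as rough paths.}
Cambridge University Press, 2010.

\bibitem{got}
Gess, B.; Ouyang, C.; Tindel, S.;
Density bounds for solutions to differential equations driven by Gaussian
rough paths.
J. Theoret. Probab. 33 (2020), 611--648.

\bibitem{hsu}
Hsu, P.;
Brownian bridges on Riemannian manifolds.
Probab. Theory Related Fields 84 (1990), 103--118.

\bibitem{iw}
Ikeda, N.; Watanabe, S.;
{\it Stochastic differential equations and diffusion processes.}
Second edition. North-Holland/Kodansha, 1989.

\bibitem{in1}
Inahama, Y.;
Large deviation principle of Freidlin-Wentzell type for pinned diffusion
processes.
Trans. Amer. Math. Soc. 367 (2015), 8107--8137.

\bibitem{in3}
Inahama, Y.;
Large deviations for rough path lifts of Watanabe's pullbacks of delta
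functions.
Int. Math. Res. Not. IMRN 2016, no. 20, 6378--6414.

\bibitem{ina}
Inahama, Y.;
Fractional diffusion bridges.
Preprint (2025). arXiv:2512.01197.

\bibitem{su}
Sugita, H.;
Positive generalized Wiener functions and potential theory over abstract
Wiener spaces.
Osaka J. Math. 25 (1988), 665--696.

\end{thebibliography}
\end{document}
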